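# An Additivity Theorem for the Interchange of $E_k$ Structures with Arbitrary Algebraic Structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tensor product $S\otimes T$ of two algebraic theories describes strictly commuting $S$- and $T$-structures. It is not homotopy invariant. Fiedorowicz and Vogt proved that it has the expected homotopy type when $S$ and $T$ are cofibrant $E_k$ and $E_l$ operads. We show that if $S$ is a cofibrant $E_k$ operad, or a cofibrant theory of $k$-fold loop spaces, then $S\otimes T$ has the expected homotopy type for *every* pointed simplicial algebraic theory $T$. In particular, the theories of iterated loop spaces are additive. We also determine all cofibrant pointed theories $S$ with this property: they are characterized by a weak distributive law for products and coproducts of $S$-algebras.

## 1. Introduction

A strict monoid in simplicial groups is a simplicial abelian group, whereas a homotopy coherent monoid in simplicial groups is a double loop space. Thus strict interchange can impose far more than coherent interchange does. It is natural to ask when the two agree.

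For operads, Dunn [D] showed that the $k$-th tensor power of the little intervals operad is $E_k$. Brinkmeier [Br] and Barata and Moerdijk [BM] treated arbitrary tensor products of little cubes operads. Lurie proved additivity for $\infty$-operads [HA, 5.1.2.2], which settles the coherent problem but does not determine strict tensor products. The result closest to ours is that of Fiedorowicz and Vogt [FV]: *the tensor product of a cofibrant $E_k$ operad and a cofibrant $E_l$ operad is an $E_{k+l}$ operad.* See [Mo] for a discussion of the problem, and [BrD] for tensor products of free operads.

The tensor product is defined for all algebraic theories [F], [BV1]. These include the theories of groups, nilpotent groups, Lie algebras and iterated loop spaces, none of which is an operad in spaces. In this paper a *theory* is a simplicial Lawvere theory with exactly one constant. We call $S\otimes T$ *correct* if its homotopy algebras are the homotopy $S$-algebras in homotopy $T$-algebras. We call $S$ *flat* if $S\otimes T$ is correct for all $T$. Precise definitions are given in Sections 2 and 3.

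**Additivity Theorem:** Every cofibrant $E_k$ theory, in particular every cofibrant $E_k$ operad, is flat. So is every cofibrant theory of $k$-fold loop spaces. Here $1\le k\le\infty$.

So the second factor need not be cofibrant, need not be $E_l$, and need not be an operad. For example, if $S$ is a cofibrant theory of $k$-fold loop spaces, $k<\infty$, then for every $T$ the space of $n$-ary operations of the strict tensor product is
$$(S\otimes T)(n)\simeq\Omega^k\,T\Big(\bigvee_n\mathbb S^k\Big),$$
where $T(K)$ denotes the free $T$-algebra on $K$.

One might hope that every cofibrant theory is flat. This is false, and the exact answer is as follows.

**Flatness Theorem:** A cofibrant theory $S$ is flat iff for all homotopy $S$-algebras $Y_1,Y_2,Z,E$ the restriction map
$$\operatorname{Map}((Y_1\sqcup Y_2)\times Z,E)\longrightarrow \operatorname{Map}(Y_1\times Z,E)\times_{\operatorname{Map}(Z,E)}\operatorname{Map}(Y_2\times Z,E)$$
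has homotopy discrete fibers.

Some hypothesis on the model of $S$ has to remain. Fiedorowicz and Vogt observed that $(\mathcal A\otimes\mathcal B)(2)$ has the expected homotopy type whenever $\mathcal A(2)\to\mathcal A(1)^2$ is a cofibration, and suggested on this basis that their hypotheses might be weakened [FV, after 4.9]. We show in 3.4 that this condition is not sufficient, even if it is imposed in every arity.

Our proof avoids the word problem for $S\otimes T$. If $S$ is free, then free $S\otimes T$-algebras are obtained from free $T$-algebras by iterating products and coproducts. Strict and derived coproducts may differ, but they agree on free algebras. A distributive law allows us to discard all other coproducts. The last step adapts the idea of product-preserving Kan extensions due to Borceux and Day [BD].

Sections 2 and 3 contain the definitions and the example. The results are stated in Section 4. Section 5 gives an outline of the proof of the Flatness Theorem, which occupies Sections 6 to 9.

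## 2. Theories and $E_k$ structures

**2.1 Definition:** A *discrete theory* is a one-sorted Lawvere theory $T$ with exactly one constant $0$. We write $T(n)$ for its set of $n$-ary operations, which is the free algebra on $n$ generators. We call $T$ *free* if its algebras are pointed sets $A$ with a family of pointed maps $f:A^{a_f}\to A$, $a_f\ge1$, subject to no further relations.

A *theory* is a simplicial object $p\mapsto T_p$ in discrete theories. For a pointed simplicial set $K$, the free algebra $T(K)$ is formed degreewise, with the base point as constant.

Discrete theories form a many-sorted variety. Hence theories carry a model structure in which weak equivalences and fibrations are detected on the simplicial sets $T(n)$ [Q, II.4]. Every theory receives a trivial fibration from a cofibrant, degreewise free theory. In particular, *a cofibrant theory is a retract of a weakly equivalent degreewise free theory.*

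**2.2 Operads:** Our operads are simplicial and reduced, i.e. $\mathcal P(0)=*$. Cofibrancy refers to the model structure on reduced operads with aritywise weak equivalences and fibrations. An $E_k$ *operad* is a $\Sigma$-free operad weakly equivalent to the singular complex of the little $k$-cubes operad.

An operad $\mathcal P$ determines a theory with the same algebras, whose $n$-ary operations are $\coprod_m\mathcal P(m)\times_{\Sigma_m}\{1,\dots,n\}^m$. This construction is left Quillen, so it preserves cofibrancy. It preserves weak equivalences of $\Sigma$-free operads. It also reflects weak equivalences, since $\mathcal P(n)$ is a natural summand of the space just described.

**2.3 Homotopy algebras:** Let $\mathrm{Spc}$ be the $\infty$-category of spaces. Limits and colimits in $\infty$-categories are always meant in the homotopical sense.

For a small $\infty$-category $\mathcal D$ with finite coproducts, let $\mathcal P_\Sigma(\mathcal D)=\operatorname{Fun}^\times(\mathcal D^{op},\mathrm{Spc})$ be the $\infty$-category of functors preserving finite products. By [HTT, 5.5.8] it is presentable and is obtained from $\mathcal D$ by freely adjoining sifted colimits. Its limits and sifted colimits are formed objectwise. The Yoneda embedding $y:\mathcal D\to\mathcal P_\Sigma(\mathcal D)$ preserves finite coproducts and all products that exist.

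A theory $T$ has an associated $\infty$-category $\mathbf T=\operatorname{colim}_p\mathbf T_p$, with objects $n\ge0$ and mapping spaces $\mathbf T(n,m)=T(n)^m$. We put
$$\mathrm{Alg}_T(\mathcal C)=\operatorname{Fun}^\times(\mathbf T,\mathcal C),\qquad \mathrm{Alg}_T=\mathrm{Alg}_T(\mathrm{Spc})=\mathcal P_\Sigma(\mathbf T^{op}).$$
We write $U$ for evaluation at $1$ and $\mathrm{Free}_T$ for its left adjoint. The $\infty$-category $\mathrm{Alg}_T$ has a zero object, and its free object on $n$ generators is $T(n)$.

**2.4 Recognition principle** ([GGN, B.7]; see also [HA, 4.7.3.18]): Let $\mathcal B$ be presentable, and let $U:\mathcal B\to\mathrm{Spc}$ be a conservative right adjoint which preserves sifted colimits. Then $\mathcal B\simeq\mathcal P_\Sigma(\mathcal F)$, where $\mathcal F\subset\mathcal B$ is the full subcategory of free objects on finite sets.

**2.5 Definition:** Let $1\le k\le\infty$, and let $\mathrm{Mon}_k(\mathcal C)$ denote the $\infty$-category of $E_k$-monoids in $\mathcal C$. A theory $T$ is an $E_k$ *theory* if $\mathrm{Alg}_T$ is equivalent over $\mathrm{Spc}$ to $\mathrm{Mon}_k(\mathrm{Spc})$. It is a *$k$-fold loop theory* if $\mathrm{Alg}_T$ is equivalent over $\mathrm{Spc}$ to the full subcategory of grouplike $E_k$-monoids.

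The theory of an $E_k$ operad is an $E_k$ theory. Indeed, by $\Sigma$-freeness its free algebras are the free $E_k$-monoids [HA, 3.1.3], and 2.4 applies.

By May's recognition theorem [May], [HA, 5.2.6], $\Omega^k$ identifies pointed $(k-1)$-connected spaces with grouplike $E_k$-monoids; for $k=\infty$ one takes connective spectra. So the spaces $\Omega^k(\bigvee_n\mathbb S^k)$ form a $k$-fold loop theory, which was studied in [BCV]. The theory of groups is a $1$-fold loop theory.

## 3. Interchange

**3.1 Definition:** For discrete theories $S$ and $T$, an *$S\otimes T$-algebra* is a set with an $S$-structure and a $T$-structure such that all $S$-operations are $T$-homomorphisms. For arbitrary theories, $S\otimes T$ is formed degreewise. On operads this agrees with the Boardman–Vogt tensor product.

Restriction along the functor $\mathbf S\times\mathbf T\to\mathbf{S\otimes T}$, $(a,b)\mapsto ab$, defines a functor
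$$\mathrm{Alg}_{S\otimes T}\longrightarrow\mathrm{Alg}_S(\mathrm{Alg}_T)\simeq\mathrm{Alg}_T(\mathrm{Alg}_S)\tag{1}$$
over $\mathrm{Spc}$. The target consists of the algebras over the $\infty$-categorical tensor product of $S$ and $T$ [Be, 3.1]. Let $F_{S,T}(n)$ be the underlying space of its free object on $n$ generators. This space is homotopy invariant in $S$ and $T$, and (1) gives a natural map
$$\kappa_{S,T}:F_{S,T}(n)\longrightarrow(S\otimes T)(n).$$

**3.2 Definition:** $S\otimes T$ is *correct* if $\kappa_{S,T}$ is an equivalence for all $n$. By 2.4 this holds iff (1) is an equivalence. The theory $S$ is *flat* if $S\otimes T$ is correct for every theory $T$.

**3.3 Lemma:** If $S$ and $T$ are discrete, then $\kappa_{S,T}$ identifies $(S\otimes T)(n)$ with $\pi_0F_{S,T}(n)$.

**Proof.** The discrete objects of $\mathrm{Alg}_S(\mathrm{Alg}_T)$ are the $S\otimes T$-algebras in sets, and $\pi_0$ is left adjoint to their inclusion. □

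Following [FV], a $\Sigma$-free operad $\mathcal A$ is *axial* if the maps $\mathcal A(n)\to\mathcal A(1)^n$, obtained by inserting the constant into all inputs but one, are injective. Their realizations are then closed cofibrations.

**3.4 Proposition:** There is an axial $E_1$ operad $\mathcal A$ such that $\mathcal A\otimes\mathcal Ass$ is not $E_2$.

**Proof.** Let $M$ be the free monoid on $a,b,c$, and put $a\prec b$, $b\prec c$, $c\prec a$. For words put $u\prec v$ if $u=wxu'$ and $v=wx'v'$ with letters $x\prec x'$. This relation is asymmetric. The sets
$$P(n)=\{(u_1,\dots,u_n)\in M^n:\ u_i\prec u_j\text{ for all }i<j\}$$
form a nonsymmetric operad with composition $(u_i)\circ(v_{ij})=(u_iv_{ij})$. They are nonempty, since $(a,ba,\dots,b^{n-1}a)\in P(n)$.

For a nonempty set $X$, let $EX$ be the contractible simplicial set with $p$-simplices $X^{p+1}$. Then $\mathcal A(n)=EP(n)\times\Sigma_n$ defines an $E_1$ operad. It is axial by the asymmetry of $\prec$.

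We use the description of tensor products with $\mathcal Ass$ due to Boardman and Vogt [BV2], in the form of [FV, 7.3]. A simplex of $(\mathcal A\otimes\mathcal Ass)(3)$ is a simplex $x=(x_1,x_2,x_3)$ of $\mathcal A(1)^3$ together with a class of linear orders on $\{1,2,3\}$. Two orders are identified iff $(x_i,x_j)\in\mathcal A(2)$ for every pair $i,j$ on which they disagree.

Let $H$ be the solid hexagon whose vertices are the six orders. Each edge of $H$ transposes one pair $i,j$. For a face $\sigma$, let $N_\sigma\subset\mathcal A(1)^3$ consist of those $x$ with $(x_i,x_j)\in\mathcal A(2)$ for every pair transposed by an edge of $\sigma$.

For fixed $x$, the union of the faces $\sigma$ with $x\in N_\sigma$ is either $H$ or a disjoint union of arcs and points. So its components are contractible, and they correspond to the classes of orders over $x$. Realizing this degreewise equivalence gives
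$$|(\mathcal A\otimes\mathcal Ass)(3)|\simeq\bigcup_\sigma\sigma\times|N_\sigma|\ \subset\ H\times|\mathcal A(1)|^3 .$$

All components of $N_\sigma$ are contractible. There is one if $\sigma$ is a vertex, and there are two if $\sigma$ is an edge. For $\sigma=H$ there are eight, because $\prec$ realizes the six transitive and the two cyclic tournaments on three points. Hence the Euler characteristic is $6-12+8=2$. The configuration space of three points in $\mathbb R^2$ has Euler characteristic $0$. □

## 4. Main results

**4.1 Definition:** A map $f:A\to B$ in an $\infty$-category is *$t$-cotruncated* if $\operatorname{Map}(B,E)\to\operatorname{Map}(A,E)$ is $t$-truncated for every $E$. We need two cases. For $t=-2$ this means that $f$ is an equivalence. For $t=0$ it means that all fibers are homotopy discrete, possibly empty.

For $Y_1,Y_2,Z\in\mathrm{Alg}_S$ consider the canonical map
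$$\delta:(Y_1\times Z)\sqcup_Z(Y_2\times Z)\longrightarrow(Y_1\sqcup Y_2)\times Z,$$
where $Z\to Y_i\times Z$ is $(0,\mathrm{id})$. We call $S$ *distributive* if all maps $\delta$ are equivalences, and *almost distributive* if they are $0$-cotruncated.

Both properties depend only on the weak homotopy type of $S$. The first is a homotopical form of the algebraic cartesian closedness of Bourn and Gray [BG].

**4.2 Flatness Theorem:** For a cofibrant theory $S$ the following are equivalent.

1. $S$ is flat.
2. $S\otimes-$ preserves all weak equivalences of theories.
3. $S\otimes R$ is correct, where $R$ is the discrete theory constructed in 9.1.
4. $S$ is almost distributive.

**4.3 Proposition:** $E_k$ theories and $k$-fold loop theories are distributive. So is every theory $S$ for which $\mathrm{Alg}_S$ is semiadditive.

**Proof.** In the semiadditive case both sides of $\delta$ are $Y_1\oplus Y_2\oplus Z$. This covers $k=\infty$, so let $k<\infty$.

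Pointed $(k-1)$-connected spaces are closed under products and colimits in pointed spaces, where $\delta$ is an equivalence. This proves the claim for loop theories.

Lurie shows that every map $e:Z\to E$ of $E_k$-algebras in a presentably symmetric monoidal $\infty$-category has a centralizer [HA, 5.3.1.15]. For $\mathrm{Mon}_k(\mathrm{Spc})$ this says that the functor
$$Y\longmapsto\operatorname{fib}_e\big(\operatorname{Map}(Y\times Z,E)\to\operatorname{Map}(Z,E)\big)$$
is representable. It therefore takes coproducts to products. So $\operatorname{Map}(\delta,E)$ is an equivalence over each point of $\operatorname{Map}(Z,E)$. □

**4.4 Additivity Theorem:** Let $S$ be a cofibrant $E_k$ theory or a cofibrant $k$-fold loop theory, $1\le k\le\infty$, and let $T$ be any theory.

1. $S\otimes T$ is correct.
2. Suppose that $T$ is an $E_l$ theory or an $l$-fold loop theory. If $S$ is an $E_k$ theory and $T$ an $E_l$ theory, then $S\otimes T$ is an $E_{k+l}$ theory. In the other three cases it is a $(k+l)$-fold loop theory.
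3. If $S$ is a $k$-fold loop theory and $k<\infty$, then $(S\otimes T)(n)\simeq\Omega^kT(\bigvee_n\mathbb S^k)$.

**Proof.** Part 1 follows from 4.2 and 4.3, and part 3 from part 1 and 8.2 below.

For part 2, suppose first that $S$ is an $E_k$ theory and $T$ an $E_l$ theory. Monoid objects are diagrams subject to product conditions, so part 1 gives
$$\mathrm{Alg}_{S\otimes T}\simeq\mathrm{Alg}_S(\mathrm{Mon}_l(\mathrm{Spc}))\simeq\mathrm{Mon}_l(\mathrm{Alg}_S)\simeq\mathrm{Mon}_l(\mathrm{Mon}_k(\mathrm{Spc})).$$
The last term is $\mathrm{Mon}_{k+l}(\mathrm{Spc})$ by [HA, 5.1.2.2], or by semiadditivity if $k$ or $l$ is infinite. The two multiplications on $\pi_0$ agree by the Eckmann–Hilton argument. So requiring either one to be a group structure selects exactly the grouplike $E_{k+l}$-monoids, which gives the other cases. □

For comparison with [FV] we record what flatness says about operads.

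**4.5 Corollary:** Let $\mathcal B_i$ be an $E_{k_i}$ operad, $k_i<\infty$, for $i=1,\dots,r$. If all but at most one are cofibrant, then $\mathcal B_1\otimes\dots\otimes\mathcal B_r$ is an $E_{k_1+\dots+k_r}$ operad.

**Proof.** By induction it suffices to treat $\mathcal B\otimes\mathcal C$, where $\mathcal B$ is cofibrant $E_k$ and $\mathcal C$ is $E_l$. Let $\mathcal C'\to\mathcal C$ be a cofibrant replacement. By 2.2 and 4.4, $\mathcal B\otimes\mathcal C'\to\mathcal B\otimes\mathcal C$ is a weak equivalence. Its source is $E_{k+l}$ by [FV], since realization preserves tensor products.

It remains to check $\Sigma$-freeness. By passing to degrees and retracts, we may assume that both operads are discrete and that $\mathcal B$ is free on operations $f$. Let $M$ be the free monoid on the pairs $(f,i)$, $1\le i\le a_f$, and let $A$ be the free $\mathcal C$-algebra on $x_1,\dots,x_n$. Make $A^M$ into a $\mathcal B\otimes\mathcal C$-algebra by letting $f(\alpha_1,\dots,\alpha_{a_f})$ have value $\alpha_i(w)$ at $(f,i)w$, and value $0$ at all other words.

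Regard $x_i$ as an element of $A^M$ supported at the empty word. Evaluating an element of $(\mathcal B\otimes\mathcal C)(n)$ on the $x_i$ gives a family of $\mathcal C$-monomials in which each $x_i$ occurs exactly once altogether. This evaluation is equivariant, and $\Sigma_n$ acts freely on such families because $\mathcal C$ is $\Sigma$-free. □

**4.6 Remark:** If $T$ is a simplicial Lawvere theory with arbitrary constants, then $S\otimes T=S\otimes T_*$, where $T_*$ is the tensor product of $T$ with the theory of pointed sets. So 4.4, applied to $T_*$, determines the homotopy type in this case too. Our results pass to topological theories which are realizations of simplicial ones. We make no claim about other topological theories.

## 5. Outline of the proofs

In Section 6 we express $\kappa_{S,T}$ through a single diagram $W$ of $S$-algebras, indexed by the iterated products and coproducts of free $T$-algebras. This gives the equivalence of conditions 1 and 2 in 4.2. In Sections 7 and 8 we show that, for almost distributive $S$, the diagram $W$ is left Kan extended from finite pointed sets up to a $0$-cotruncated map. This gives $4\Rightarrow1$. The implication $1\Rightarrow3$ is trivial, and $3\Rightarrow4$ is proved in Section 9.

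We first show that one may work degreewise.

**5.1 Lemma:** Let $\mathcal C=\mathcal P_\Sigma(\mathcal D)$ and $X\in\mathcal C$. For every theory $S$, the canonical map $\operatorname{colim}_pU\mathrm{Free}_{S_p}X\to U\mathrm{Free}_SX$ is an equivalence.

**Proof.** Let $\mathcal E\to\Delta^{op}$ be the Grothendieck construction of $p\mapsto\mathbf S_p$, and let $q:\mathcal E\to\mathbf S$ be the canonical functor. For each $m$ the functor
$$\Delta^{op}\to\mathcal E\times_{\mathbf S}\mathbf S_{/m},\qquad p\mapsto((p,m),\mathrm{id}),$$
is cofinal. Indeed, the comma category under $((p,n),h)$ has the homotopy type of the fiber over $h$ of the equivalence $\Delta^p\times S(n)^m\to S(n)^m$.

Hence the left Kan extension of a functor $E:\mathcal E\to\mathcal C$ is given by $q_!E(m)=\operatorname{colim}_pE(p,m)$. If $E$ preserves finite products on each $\mathbf S_p$, then $q_!E$ is an $S$-algebra.

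The forgetful functor from such $E$ to simplicial objects of $\mathcal C$ has a left adjoint, given in degree $p$ by $\mathrm{Free}_{S_p}$ (the relative adjunction of [HA, 7.3.2.6]). Let $E$ be its value on the constant simplicial object $X$. For $A\in\mathrm{Alg}_S(\mathcal C)$ we have
$$\operatorname{Map}(q_!E,A)\simeq\operatorname{Map}(E,q^*A)\simeq\operatorname{Map}(X,UA).$$
Thus $q_!E\simeq\mathrm{Free}_SX$. □

**5.2 Corollary:** $\kappa_{S,T}$ is the colimit over $p\in\Delta^{op}$ of the maps $\kappa_{S_p,T}$, and also of the maps $\kappa_{S,T_p}$.

**Proof.** For the source, apply 5.1 in $\mathrm{Alg}_T$ or in $\mathrm{Alg}_S$. The target is the diagonal of the bisimplicial set $(S_p\otimes T_q)(n)$. □

## 6. Free theories

**6.1 Lemma:** Let $S$ be a discrete theory which is free on operations $f$. Let $\mathcal C=\mathcal P_\Sigma(\mathcal D)$, where $\mathcal D$ has a zero object. Then $\mathrm{Alg}_S(\mathcal C)$ is equivalent to the $\infty$-category $\mathcal L(\mathcal C)$ of objects $A$ equipped with maps $A^{a_f}\to A$. Moreover,
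$$U\mathrm{Free}_SX\simeq\operatorname{colim}\big(0\to H0\to H^20\to\cdots\big),\qquad HA=X\sqcup\coprod_fA^{a_f}.$$

**Proof.** Since $H$ preserves filtered colimits, the displayed colimit is the free object of $\mathcal L(\mathcal C)$ on $X$. This is Adámek's construction [A], which holds in $\infty$-categories by [GHK, 4.1–4.2].

For $\mathcal C=\mathrm{Spc}_*$ and $X$ a finite pointed set, all terms are discrete and the colimit is the ordinary free $S$-algebra. By 2.4 the evident functor $\mathrm{Alg}_S\simeq\mathrm{Alg}_S(\mathrm{Spc}_*)\to\mathcal L(\mathrm{Spc}_*)$ is an equivalence. In general $\mathcal C\simeq\operatorname{Fun}^\times(\mathcal D^{op},\mathrm{Spc}_*)$, and both $\mathrm{Alg}_S(-)$ and $\mathcal L(-)$ commute with $\operatorname{Fun}^\times(\mathcal D^{op},-)$. □

**6.2 Notation:** For a discrete theory $T$, let $\mathcal D_T\subset\mathrm{Alg}_T$ be the smallest full subcategory which contains $T(1)$ and is closed under finite products and coproducts. These are derived coproducts, so the objects of $\mathcal D_T$ need not be discrete. Let $u:\mathcal D_T\to\mathrm{Spc}$ be the underlying space functor. For a functor $\varphi:\mathcal D_T\to\mathrm{Spc}$, let $\overline\varphi$ be its extension to $\mathcal P_\Sigma(\mathcal D_T)$ by sifted colimits.

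**6.3 Proposition:** Let $S$ be degreewise free and $T$ discrete. Let $W\in\mathrm{Alg}_S(\mathcal P_\Sigma(\mathcal D_T))$ be free on $y(T(n))$. Then $\kappa_{S,T}$ in arity $n$ is equivalent to the map
$$\overline u(UW)\longrightarrow\overline{\pi_0u}(UW).$$

**Proof.** The inclusion $\mathcal D_T\subset\mathrm{Alg}_T$ preserves finite coproducts, so it extends to a left adjoint $\rho:\mathcal P_\Sigma(\mathcal D_T)\to\mathrm{Alg}_T$, and $U\rho=\overline u$. The functor $\rho$ preserves finite products, because it does so on representables and products commute with sifted colimits on both sides. Hence the adjunction lifts to $S$-algebras, and $\rho$ preserves free $S$-algebras. This shows that $\overline u(UW)\simeq F_{S,T}(n)$, naturally in $S$.

Let $W_p$ be the corresponding free $S_p$-algebra. The full subcategory $\operatorname{Ind}(\mathcal D_T)\subset\mathcal P_\Sigma(\mathcal D_T)$ of filtered colimits of representables is closed under finite products, finite coproducts and filtered colimits. By 6.1 it contains $UW_p$.

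Since $\pi_0$ commutes with filtered colimits, $\overline u(UW_p)\to\overline{\pi_0u}(UW_p)$ is the projection to the set of components. By 3.3 it is $\kappa_{S_p,T}$, naturally in $p$. Now take the colimit over $p$ and use 5.1 and 5.2. □

**6.4 Proposition:** If $S$ and $T$ are both cofibrant, then $S\otimes T$ is correct.

**Proof.** By retracts and 5.2 we may assume that $S$ is degreewise free and that $T$ is discrete and free. By 6.3 it suffices to show that all objects of $\mathcal D_T$ are discrete. Derived coproducts of free algebras are free, so it suffices to show that the product of two free $T$-algebras is free.

A $T$-algebra $A$ in sets is free iff it satisfies the following two conditions.

- The structure map $\mu:\bigvee_fA^{a_f}\to A$ is injective.
- There is a function $\ell:A\to\mathbb N$ with $\ell(x_i)<\ell(f(x))$ for all $f$, all nonzero tuples $x$ and all $i$.

In a free algebra take $\ell$ to be the depth of a reduced term. Conversely, under these conditions the nonzero elements outside the image of $\mu$ generate $A$ by induction on $\ell$, and they do so freely by the injectivity of $\mu$.

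The first condition says that each $f$ is injective and that the images of different operations meet only in $0$. This passes to products. For the second, put $\ell(x,x')=\ell(x)+\ell(x')$. □

**Proof of $1\Leftrightarrow2$ in 4.2.** If $S$ is flat, then $S\otimes-$ preserves weak equivalences because $F_{S,-}(n)$ does. For the converse, replace $T$ by a cofibrant theory and apply 6.4. □

## 7. Distributivity

In this section and the next we put $\mathcal A=\mathrm{Alg}_S$, fix $t\in\{-2,0\}$, and assume that all maps $\delta$ in $\mathcal A$ are $t$-cotruncated.

We use two elementary facts, which follow from the corresponding facts about truncated maps of spaces. The $t$-cotruncated maps are closed under colimits in the arrow category. If $f$ is $t$-cotruncated, then $g$ is $t$-cotruncated iff $gf$ is; we refer to this as *cancellation*.

**7.1 Lemma:** For each diagram $A:I\to\mathcal A$ with $I$ weakly contractible, and each $Z\in\mathcal A$, the map
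$$\gamma:\operatorname{colim}_i(A_i\times Z)\longrightarrow(\operatorname{colim}_iA_i)\times Z$$
is $t$-cotruncated.

**Proof.** Fix $e:Z\to E$, and let $\Psi(Y)$ be the fiber of $\operatorname{Map}(Y\times Z,E)\to\operatorname{Map}(Z,E)$ over $e$. Then $\Psi(0)\simeq*$, and $\Psi$ takes sifted colimits to limits. By assumption $\Psi(Y_1\sqcup Y_2)\to\Psi(Y_1)\times\Psi(Y_2)$ is $t$-truncated.

Extend $A$ to a colimit-preserving functor $\widetilde A$ on presheaves on $I$. Consider the presheaves $h$ for which $\Psi(\widetilde Ah)\to\operatorname{Map}(h,\Psi\circ A)$ is $t$-truncated. They include the representables and are closed under finite coproducts and sifted colimits. Hence every presheaf has this property.

For $h=*$ we find that $\Psi(\operatorname{colim}A_i)\to\lim\Psi(A_i)$ is $t$-truncated. As $I$ is weakly contractible, this is the map induced by $\operatorname{Map}(\gamma,E)$ on the fibers over $e$. □

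Let $\mathcal K$ be the class of maps $f$ in $\mathcal A$ such that $f\times Z$ is $t$-cotruncated for every $Z$.

**7.2 Lemma:** The class $\mathcal K$ satisfies cancellation, is closed under finite products, and contains the maps $\gamma$ of 7.1. It is closed under colimits in the arrow category, and hence under cobase change and countable composition.

**Proof.** Cancellation is clear, and $f\times f'=(f\times\mathrm{id})(\mathrm{id}\times f')$. In
$$\operatorname{colim}(A_i\times Z\times Z')\to\big(\operatorname{colim}(A_i\times Z)\big)\times Z'\xrightarrow{\gamma\times Z'}(\operatorname{colim}A_i)\times Z\times Z'$$
the first map and the composite are $t$-cotruncated by 7.1. So $\gamma\in\mathcal K$.

Let $f_i:A_i\to B_i$ be a diagram in $\mathcal K$. By adjoining $\mathrm{id}_0$ as an initial object, we may assume that the indexing category is weakly contractible. The composite
$$\operatorname{colim}(A_i\times Z)\to\operatorname{colim}(B_i\times Z)\to(\operatorname{colim}B_i)\times Z$$
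is $t$-cotruncated, and it equals $((\operatorname{colim}f_i)\times Z)\circ\gamma$. Now apply cancellation. □

**7.3 Notation:** For $G:\mathcal D\to\mathrm{Spc}$, let $\mathrm{el}(G)$ be the $\infty$-category of pairs $(d,g\in G(d))$. For $V:\mathcal D^{op}\to\mathcal A$, the weighted colimit $G*V=\operatorname{colim}_{\mathrm{el}(G)^{op}}V$ satisfies
$$\operatorname{Map}(G*V,E)\simeq\operatorname{Nat}\big(G,\operatorname{Map}(V(-),E)\big).$$

Let $\mathrm{Fin}_*$ be the category of finite pointed sets $n_+$. By 6.1, applied to the theory with no generating operations, evaluation at $1_+$ is an equivalence $\operatorname{Fun}^\times(\mathrm{Fin}_*^{op},\mathcal A)\simeq\mathcal A$. We write $Y^\bullet$ for the functor corresponding to $Y$, so that $Y^{n_+}=Y^n$.

**7.4 Lemma:** Let $G,G':\mathrm{Fin}_*\to\mathrm{Spc}$ take $0_+$ to a contractible space. Then the map
$$(G\times G')*Y^\bullet\longrightarrow(G*Y^\bullet)\times(G'*Y^\bullet)$$
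lies in $\mathcal K$.

**Proof.** Both $\mathrm{el}(G)$ and $\mathrm{el}(G')$ have a terminal object, so they are weakly contractible. Write $G$ and $G'$ as colimits of corepresentable functors, and use $\operatorname{Map}(K,-)\times\operatorname{Map}(K',-)=\operatorname{Map}(K\vee K',-)$. The map becomes
$$\operatorname*{colim}_{(K,g)}\ \operatorname*{colim}_{(K',g')}\,(Y^K\times Y^{K'})\longrightarrow\Big(\operatorname*{colim}_{(K,g)}Y^K\Big)\times\Big(\operatorname*{colim}_{(K',g')}Y^{K'}\Big).$$
This is a colimit of maps $\gamma$ followed by another map $\gamma$. □

## 8. Free algebras as Kan extensions

**8.1 Proposition:** Let $\mathcal D$ be a small $\infty$-category with finite coproducts and a zero object. Let $j:\mathrm{Fin}_*\to\mathcal D$ preserve finite coproducts, and let $Y\in\mathcal A$. Let $W\in\operatorname{Fun}^\times(\mathcal D^{op},\mathcal A)$ corepresent the functor $E\mapsto\operatorname{Map}(Y,E(j1_+))$. Let
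$$W_0(d)=\operatorname{Map}(d,j(-))*Y^\bullet$$
be the left Kan extension of $Y^\bullet$ along $j^{op}$. Then there is a map $W_0\to W$ which is objectwise $t$-cotruncated.

**Proof.** For every $E$ which preserves finite products,
$$\operatorname{Map}(W_0,E)\simeq\operatorname{Map}(Y^\bullet,E\circ j^{op})\simeq\operatorname{Map}(Y,E(j1_+)).$$
So $W$ is the reflection of $W_0$ into product-preserving functors. We construct this reflection using only maps which are objectwise in $\mathcal K$.

Call $V:\mathcal D^{op}\to\mathcal A$ *admissible* if $V(0)\simeq0$ and all maps
$$a_V:V(d\sqcup d')\longrightarrow V(d)\times V(d')$$
lie in $\mathcal K$. By 7.4, $W_0$ is admissible.

Let $V$ be admissible. For a pair $d,d'$, write $a_V$ as $A\to B$, and consider the map of pointed presheaves
$$h=y(d)\vee y(d')\longrightarrow h'=y(d\sqcup d').$$
Using the tensoring $\wedge$ of $\mathcal A$ over pointed spaces, form
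$$c:(h\wedge B)\sqcup_{h\wedge A}(h'\wedge A)\longrightarrow h'\wedge B.$$
By 7.2, the maps $h\wedge a_V$ and $h'\wedge a_V$ are objectwise in $\mathcal K$. By cobase change and cancellation, so is $c$.

If $E(0)\simeq0$, then a map from the source of $c$ to $E$ is a commutative square $a_V\to a_E$, and an extension along $c$ is a diagonal filler of this square. In particular, the identity square maps the source of $c$ to $V$. Let $V\to V^+$ be the pushout along the coproduct of the maps $c$, taken over all pairs $d,d'$. It has the following properties.

- $V\to V^+$ is objectwise in $\mathcal K$.
- It induces an equivalence on maps into any product-preserving $E$, since for such $E$ the spaces of fillers are contractible.
- $V^+$ is admissible. Clearly $V^+(0)\simeq0$. Moreover, the maps from $V(d\sqcup d')$ to $V^+(d\sqcup d')$ and to $V^+(d)\times V^+(d')$ both lie in $\mathcal K$, so cancellation applies.
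- Each square $a_V\to a_{V^+}$ has a diagonal filler. That is, it factors through an equivalence in the arrow category.

Let $W_\infty$ be the colimit of $W_0\to W_0^+\to W_0^{++}\to\cdots$. It preserves finite products, by the last property and because products commute with sequential colimits. By the second property $W_\infty\simeq W$. By the first, $W_0\to W$ is objectwise in $\mathcal K$. □

**8.2 Corollary:** Let $S$ be distributive, and regard a theory $T$ as the functor $K\mapsto T(K)$ on $\mathrm{Fin}_*$. Then
$$F_{S,T}(n)\simeq U\big(T*S(n)^\bullet\big).$$
If $S$ is a $k$-fold loop theory, $k<\infty$, this space is $\Omega^kT(\bigvee_n\mathbb S^k)$.

**Proof.** Apply 8.1 with $t=-2$, $\mathcal D=\mathbf T^{op}$, $j(K)=T(K)$ and $Y=S(n)$, and evaluate at $T(1)$.

For a loop theory, identify $\mathcal A$ with pointed $(k-1)$-connected spaces, so that $U=\Omega^k$ and $S(n)$ corresponds to $\bigvee_n\mathbb S^k$. The weighted colimit may then be formed in pointed spaces. There $L\mapsto T*L^\bullet$ preserves sifted colimits and agrees with $T$ on finite pointed sets. Hence it agrees with $T(L)$ on all pointed simplicial sets. □

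The idea of evaluating a theory on spheres, as a $\Gamma$-space, appears in Schwede's work on stable homotopy of theories [S].

**Proof of $4\Rightarrow1$ in 4.2.** By 2.1 and 5.2 we may assume that $S$ is degreewise free and almost distributive, and that $T$ is discrete. Apply 8.1 with $t=0$, $\mathcal D=\mathcal D_T$, $j(K)=T(K)$ and $Y=S(n)$. Under the equivalence
$$\operatorname{Fun}^\times(\mathcal D_T^{op},\mathcal A)\simeq\mathrm{Alg}_S(\mathcal P_\Sigma(\mathcal D_T)),$$
the object $W$ of 8.1 is the object $W$ of 6.3. Indeed, both corepresent $E\mapsto(UE(T(1)))^n$.

Let $\varphi$ be $u$ or $\pi_0u$. It preserves finite products. Hence $\mathrm{el}(\varphi)^{op}$ has finite coproducts and is sifted, so that
$$\overline\varphi(UW)\simeq\operatorname{colim}_{\mathrm{el}(\varphi)^{op}}UW\simeq U(\varphi*W).$$
By 6.3 it remains to show that $u*W\to(\pi_0u)*W$ is an equivalence.

For $E\in\mathcal A$, put $N=\operatorname{Map}(W(-),E)$ and $N_0=\operatorname{Map}(W_0(-),E)$. The map $N\to N_0$ is objectwise $0$-truncated, while $u\to\pi_0u$ has connected fibers. Maps of these two kinds are orthogonal, so the square
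$$\begin{array}{ccc}\operatorname{Nat}(\pi_0u,N)&\longrightarrow&\operatorname{Nat}(u,N)\\ \downarrow&&\downarrow\\ \operatorname{Nat}(\pi_0u,N_0)&\longrightarrow&\operatorname{Nat}(u,N_0)\end{array}$$
is a pullback.

Since $W_0$ is a left Kan extension, $\varphi*W_0\simeq(\varphi j)*Y^\bullet$. Free $T$-algebras are discrete, so $uj\simeq(\pi_0u)j$. Hence the bottom map is an equivalence. The top map is then an equivalence for every $E$, as required. □

## 9. A test theory

**9.1 Construction:** Let $J$ be the category with objects $1,2,s$, generated by arrows $i_1:1\to s$, $i_2:2\to s$ and $\tau:s\to s$, subject to $\tau i_1=i_1$ and $\tau i_2=i_2$. Let $J^\triangleleft$ be obtained by adjoining an initial object $o$.

For a pointed $\infty$-category $\mathcal C$ with finite products, let $\mathcal R(\mathcal C)$ be the $\infty$-category of quadruples $(A,Z,Q,r)$, where

- $A:J\to\mathcal C$ is a diagram, which we extend to $J^\triangleleft$ by $A_o=0$;
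- $Z$ and $Q$ are objects of $\mathcal C$;
- $r$ is a cocone with vertex $Q$ under the $J^\triangleleft$-diagram $c\mapsto A_c\times Z$.

For $\mathcal C=\mathrm{Spc}_*$, the cocone $r$ amounts to a pointed map $(\operatorname{colim}A)\times Z\to Q$. The $\infty$-category $\mathcal R(\mathrm{Spc}_*)$ is presentable, and its limits and sifted colimits are formed componentwise. The functor
$$U(A,Z,Q,r)=A_1\times A_2\times A_s\times Z\times Q$$
is conservative, since all factors are nonempty.

Put $K=n_+$. The free object on $n$ generators has
$$A_1=A_2=Z=K,\qquad A_s=K\vee K\vee(\mathbb N_+\wedge K),\qquad Q=\big((K\vee K\vee K)\times K\big)\vee K.$$
These spaces are discrete. So by 2.4 there is a discrete theory $R$ with $\mathrm{Alg}_R\simeq\mathcal R(\mathrm{Spc}_*)$. Since $\mathcal R(-)$ commutes with $\operatorname{Fun}^\times(\mathbf S,-)$, we have
$$\mathrm{Alg}_S(\mathrm{Alg}_R)\simeq\mathcal R(\mathrm{Alg}_S)$$
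for every theory $S$.

The next proposition completes the proof of 4.2. It does not require cofibrancy.

**9.2 Proposition:** If $S\otimes R$ is correct, then $S$ is almost distributive.

**Proof.** Let $X$ be the $R$-algebra freely generated by $n$ elements in each of the components $A_1$, $A_2$ and $Z$. It is a retract of $R(n)$. By hypothesis, therefore, the canonical map from the free object of $\mathcal R(\mathrm{Alg}_S)$ on $X$ to the free strict $S\otimes R$-algebra on $X$ is an equivalence. We compute both.

In both objects we have
$$A_1=A_2=Z=S(n),\qquad A_s=A_1\sqcup A_2=S(2n),$$
and the diagram $A$ factors through the poset obtained from $J$ by setting $\tau=\mathrm{id}$. Write
$$\delta:D=(A_1\times Z)\sqcup_Z(A_2\times Z)\longrightarrow B=A_s\times Z .$$

A strict cocone is just a $\tau$-invariant homomorphism out of $B$. So in the strict free algebra the remaining component is $B$, with $r_s=\mathrm{id}$. In the free object of $\mathcal R(\mathrm{Alg}_S)$ it is
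$$Q=\operatorname{colim}_{c\in J^\triangleleft}(A_c\times Z).$$
We conclude that $r_s:B\to Q$ is an equivalence.

To compute $Q$, consider the presheaf $\partial=y(1)\sqcup_{y(o)}y(2)\subset y(s)$ on $J^\triangleleft$. The pushout of
$$y(s)\xleftarrow{(\mathrm{id},\mathrm{id})}y(s)\sqcup_\partial y(s)\xrightarrow{(\mathrm{id},\tau)}y(s)$$
is the terminal presheaf: its value at $s$ is a half-line, and its other values are points.

Now take colimits of $c\mapsto A_c\times Z$ weighted by these presheaves. The weights $\partial$ and $y(s)$ give $D$ and $B$. Since the diagram factors through a poset with terminal object $s$, both arrows give the folding map. Thus
$$Q\simeq B\sqcup_{B\sqcup_DB}B.$$
For any $E$, the fiber of $\operatorname{Map}(Q,E)\to\operatorname{Map}(B,E)$ over a point $x$ is therefore the loop space at $x$ of the fiber of $\operatorname{Map}(B,E)\to\operatorname{Map}(D,E)$ through $x$. As $r_s$ is an equivalence, all these loop spaces are contractible. So $\delta$ is $0$-cotruncated.

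This proves the claim for $Y_1=Y_2=Z=S(n)$. By retracts it holds for all triples of finitely generated free algebras. The source and target of $\delta$ preserve sifted colimits in each variable, so it holds for all triples. □

**9.3 Example:** *A cofibrant operad need not be flat.* Let $S$ be free on one binary operation $f$; this is the theory of a cofibrant reduced operad.

By the proof of 6.4, the product of two free algebras is free on the pairs in which at least one coordinate is a generator. Take $Y_1,Y_2,Z$ free on single generators $y_1,y_2,z$. Then $\delta$ is the inclusion of the free algebra on a subset of this basis of $(Y_1\sqcup Y_2)\times Z$. The subset omits $(f(y_1,y_2),z)$.

Hence the fibers of $\operatorname{Map}(\delta,E)$ have $UE$ as a factor. They are not discrete if $E$ is a circle on which $f$ is constant. By 4.2, $S\otimes R$ is not correct, and $S\otimes-$ does not preserve weak equivalences.
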